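# A short proof of the quiver formula for Higgs bundles on $\mathbb P^1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mozgovoy expressed the Donaldson–Thomas invariants of twisted Higgs bundles on $\mathbb P^1$ through those of an infinite symmetric quiver. We give a short direct proof, for all ranks and degrees, both for motivic classes and for point counts. We cut each Higgs bundle once, at the slope of interest. This factors an explicit series into a series in $w$ and a series in $w^{-1}$. The theorem is the constant term of the logarithm of this factorization.

## 1. The theorem

Let the ground field be $\mathbb C$ or $\mathbb F_q$. For a stack $\mathcal X$ of finite type with affine stabilizers, $[\mathcal X]$ denotes its class in the Grothendieck ring of stacks in the first case. In the second case it denotes the sequence of its groupoid counts over the fields $\mathbb F_{q^n}$. Put $\mathbb L=[\mathbb A^1]$ and $v=\mathbb L^{1/2}$, and let $R$ be the resulting coefficient ring. We write $\operatorname{Log}$ for the plethystic logarithm and $t_+=\max(t,0)$.

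**Higgs bundles.** Fix $L=\mathcal O(\ell)$ on $\mathbb P^1$, with $\ell\ge0$. A Higgs bundle is a vector bundle $E$ with a map $\varphi:E\to E(\ell)$. A *subobject* is a $\varphi$-invariant subsheaf. A Higgs bundle is semistable if no nonzero subobject has larger slope $\deg/\operatorname{rk}$. Let $\mathcal M_L(r,d)$ be the stack of semistable Higgs bundles of rank $r$ and degree $d$, and $M_L(r,d)$ the moduli space. Define $\Omega_L(r,d)$ by

$$
\sum_{d/r=\tau}\frac{\Omega_L(r,d)}{v-v^{-1}}\,z^r
=\operatorname{Log}\Big(1+\sum_{d/r=\tau}v^{-\ell r^2}[\mathcal M_L(r,d)]\,z^r\Big),\qquad \tau\in\mathbb Q. \tag{1}
$$

**The quiver.** Let $Q$ have vertex set $\mathbb Z$, with $a_{ij}=(\ell+1-|i-j|)_+$ arrows from $i$ to $j$. For a finitely supported $m:\mathbb Z\to\mathbb N$, put $\operatorname{rk}m=\sum m_i$ and $\deg m=\sum im_i$. Put also

$$
\chi(m,m')=\sum_i m_im'_i-\sum_{i,j}a_{ij}m_im'_j,\qquad
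J(m)=\frac{v^{-\chi(m,m)}}{\prod_i\prod_{k=1}^{m_i}(1-\mathbb L^{-k})}.
$$

Define $\Omega_Q(m)$ by

$$
\sum_m\frac{\Omega_Q(m)}{v-v^{-1}}\,x^m=\operatorname{Log}A,\qquad A=\sum_mJ(m)\,x^m,\qquad x^m=\prod_i x_i^{m_i}. \tag{2}
$$

Let $\mathcal M_Q(m)$ and $M_Q(m)$ be the stack and the moduli space of representations of dimension vector $m$ that are semistable for the slope $\deg/\operatorname{rk}$. Write $[Y]_{\rm vir}=v^{-\dim Y}[Y]$, with $[\varnothing]_{\rm vir}=0$.

The following statement comprises the three main theorems of [M].

**Theorem (Mozgovoy).** *Let $r\ge1$ and $d\in\mathbb Z$. In (a) and (c), $m$ runs over the dimension vectors of rank $r$ and degree $d$.*

**(a)** *We have $\Omega_L(r,d)=\sum_m\Omega_Q(m)$, with finitely many nonzero terms. If $d>\ell\binom r2$, then $\Omega_Q(m)=0$ unless $m_i=0$ for all $i\le0$.*

**(b)** *If $d>\ell\binom r2$, then $\Omega_L(r,d)$ is the coefficient of $z^rw^d$ in*
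$$
(v-v^{-1})\operatorname{Log}\sum_{m:\mathbb Z_{>0}\to\mathbb N}J(m)\,z^{\operatorname{rk}m}w^{\deg m}.
$$

**(c)** *If $\gcd(r,d)=1$, then $[M_L(r,d)]_{\rm vir}=\sum_m[M_Q(m)]_{\rm vir}$. If moreover $d>\ell\binom r2$, then $M_Q(m)$ is empty unless $m_i=0$ for all $i\le0$.*

## 2. Previous work and what is new

The only earlier proof I know is the one in [M]. It rests on the wall-crossing and comparison theorems of Mozgovoy and Schiffmann ([MS1, §§2–3], [MS2, §§2–3]). Their method was made motivic, for the canonical twist, by Fedorov, Soibelman and Soibelman [FSS].

Mozgovoy and O'Gorman [MO], using Mellit's methods [Me], later obtained a different formula for $\Omega_L(r,d)$ and proved its independence of $d$. They start from the same theorems of Mozgovoy and Schiffmann. Rayan's recent computation of the Poincaré polynomials over $\mathbb P^1$ [Ra] starts from [MO].

What is new here is the proof. The earlier argument decomposes a truncated category of Higgs bundles at every slope. That category is not closed under subobjects, so the argument introduces a second notion of semistability and then compares it with the usual one. We cut only at the slope $d/r$, where the truncation causes no trouble (Lemma 3). The resulting savings are as follows.

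| Proof in [M], with its inputs | Proof here |
|---|---|
| An auxiliary semistability, its moduli stacks, its Harder–Narasimhan filtrations, and a theorem comparing it with ordinary semistability | Not needed |
| A Hall algebra, its integration map, and an infinite product over slopes | One short exact sequence, giving a product of two series |
| The Gothen–King sequence [GK], $\operatorname{Ext}^2$ and duality in the category of Higgs sheaves | Surjectivity of one linear map, by Serre duality on $\mathbb P^1$ |
| A second Harder–Narasimhan factorization and a second comparison, for $Q$ and its positive subquiver | No representation of $Q$ is used for (a) and (b), and (c) reuses the same cut |

Several ingredients are inherited, and each is proved below. Lemma 1 is Mozgovoy's computation, with a shorter derivation. The truncation and the estimate (3) come from [S] and [MS1]. Lemma 4 is a direct form of the $\operatorname{Ext}^2$-vanishing in [MS1]; similar extension counts appear in [Re] and [GHS]. The cut in Lemma 2 is the familiar torsion pair attached to a slope. Taking the logarithm of a two-sided factorization is the classical Wiener–Hopf device.

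### Standard facts used

We use Grothendieck's splitting theorem, Riemann–Roch and Serre duality on $\mathbb P^1$, the projectivity of Quot schemes, and two formal rules.

**(L)** $\operatorname{Log}$ turns products into sums. It commutes with substituting monomials or zeros for the variables, and with truncation in a variable. Every monomial of $\operatorname{Log}F$ is a nonempty product of nonconstant monomials of $F$.

These properties are immediate from the formula for the inverse map, $\operatorname{Exp}(\sum c_\alpha x^\alpha)=\prod_\alpha\sum_{n\ge0}\sigma_n(c_\alpha)x^{n\alpha}$, where $\sigma_n$ are the symmetric power operations.

**(F)** If every fibre of $\mathcal X\to\mathcal Y$ over a field-valued point has class $\mathbb L^n$ over that field, for a fixed $n\in\mathbb Z$, then $[\mathcal X]=\mathbb L^n[\mathcal Y]$.

For point counts this is counting by fibres, and only finite fields occur. In characteristic zero it is the standard fibrewise criterion for equality of motivic functions [FSS, §2].

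The basic properties of coprime moduli spaces, needed only for (c), are recalled in §4.

## 3. Proof of (a) and (b)

Fix $r$ and $d$, and put
$$
\theta=r\cdot\deg-\,d\cdot\operatorname{rk}.
$$
Fix an integer $c<d/r-\ell(r-1)/2$. If $d>\ell\binom r2$, take $c=0$.

Call $m$, and the bundle $E_m=\bigoplus_i\mathcal O(i)^{m_i}$, *admissible* if $m_i=0$ for all $i\le c$. For a bundle $E$ this means $H^1(E(-c-2))=0$. So admissibility is an open condition, and it is preserved by quotients and extensions. There are finitely many admissible $m$ of each rank and degree.

The choice of $c$ has the following consequence. Suppose that $b_1\le\dots\le b_k$, with $k\le r$, have consecutive differences at most $\ell$ and mean at least $d/r$. Then
$$
\frac dr\le b_1+\frac{\ell(k-1)}2,\qquad\text{and hence}\qquad b_1>c. \tag{3}
$$

The *series* of a stack $\mathcal X$ of admissible Higgs bundles is
$$
\sum_{n\le r}\sum_{e}v^{-\ell n^2}[\mathcal X_{n,e}]\,z^nw^{re-dn}\ \in\ R((w))[z]/(z^{r+1}),
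$$
where $\mathcal X_{n,e}$ is the part of rank $n$ and degree $e$. Thus $w$ records $\theta$. Let $Z$ be the series of all admissible Higgs bundles.

**Lemma 1.** *Modulo $z^{r+1}$, we have $Z=\sum_{m\text{ admissible}}J(m)\,z^{\operatorname{rk}m}w^{\theta(m)}$.*

*Proof.* For $s\ge0$ let $h_s=\dim\operatorname{Hom}(E_m,E_m(s))=\sum_{i,j}m_im_j(s+1+j-i)_+$. Symmetrizing in $i$ and $j$ gives
$$
2h_s=\sum_{i,j}m_im_j\big(s+1+|i-j|+(s+1-|i-j|)_+\big).
$$
Hence $2h_\ell-2h_0=\ell(\operatorname{rk}m)^2-\chi(m,m)$.

An endomorphism of $E_m$ is block triangular. It is invertible exactly when its constant diagonal blocks are, so $[\operatorname{Aut}E_m]=\mathbb L^{h_0}\prod_i\prod_{k=1}^{m_i}(1-\mathbb L^{-k})$. The Higgs fields on $E_m$ therefore contribute $v^{-\ell(\operatorname{rk}m)^2}\,\mathbb L^{h_\ell}/[\operatorname{Aut}E_m]=J(m)$. ∎

Call a Higgs bundle $E$

- *upper* if $\theta(E/F)\ge0$ for every subobject $F$;
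- *lower* if $\theta(F)<0$ for every nonzero subobject $F$.

Like semistability, these conditions are tested over an algebraic closure, and they are open by the projectivity of Quot schemes. An upper $E$ has $\theta(E)\ge0$. The nonzero upper $E$ with $\theta(E)=0$ are exactly the semistable Higgs bundles of slope $d/r$.

**Lemma 2 (the cut).** *Over an algebraically closed field, every Higgs bundle $E$ has a unique invariant subbundle $E'$ such that $E'$ is upper and $E/E'$ is lower.*

*Proof.* The integer $\theta$ is bounded above on subobjects of $E$. Among the subobjects that maximize it, choose $E'$ of largest rank. Then $E'$ is upper. It is a subbundle, since otherwise saturating would increase $\theta$. A subobject $F\supsetneq E'$ has larger rank, so $\theta(F)<\theta(E')$. Thus $E/E'$ is lower.

Conversely, suppose $E'$ is upper and $E/E'$ is lower. Then every subobject $F$ satisfies
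$$
\theta(F)=\theta(F\cap E')+\theta\big((F+E')/E'\big)\le\theta(E'),
$$
with equality only if $F\subset E'$. So $E'$ is a maximizer containing all the others, and it is unique. ∎

**Lemma 3.** *An upper Higgs bundle of rank at most $r$ is admissible.*

*Proof.* Write $E=\bigoplus_{j=1}^n\mathcal O(b_j)$ with $b_1\le\dots\le b_n$. Let $k$ be the first index with $b_{k+1}-b_k>\ell$, or $k=n$ if there is none. The subbundle $F=\bigoplus_{j>k}\mathcal O(b_j)$ is invariant, because $\operatorname{Hom}(F,(E/F)(\ell))=0$. So $\theta(E/F)\ge0$, which says that $b_1,\dots,b_k$ have mean at least $d/r$. By (3), $b_1>c$. ∎

**Lemma 4.** *Let $(E',\varphi')$ be upper and $(E'',\varphi'')$ lower, of ranks $n'$ and $n''$. The stack of extensions $0\to E'\to E\to E''\to0$ of Higgs bundles has class $\mathbb L^{\ell n'n''}$.*

*Proof.* Put $\mathcal H=\mathcal Hom(E'',E')$. Extensions of the underlying bundles are classified by $\xi\in H^1(\mathcal H)$, and each has automorphism group $H^0(\mathcal H)$. The extension $\xi$ carries a Higgs field inducing $\varphi'$ and $\varphi''$ exactly when it lies in the kernel of
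$$
\delta:H^1(\mathcal H)\to H^1(\mathcal H(\ell)),\qquad \xi\mapsto\varphi'\xi-\xi\varphi''.
$$
Such fields then form an affine space over $H^0(\mathcal H(\ell))$.

We claim that $\delta$ is onto. By Serre duality, the annihilator of its image consists of the maps $\psi:E'\to E''(-\ell-2)$ with $\psi\varphi'=\varphi''\psi$. Suppose such a $\psi$ has image $I\ne0$. Since $I$ is the quotient of $E'$ by a subobject, $\theta(I)\ge0$. Since $I(\ell+2)$ is a subobject of $E''$, we also have $\theta(I)\le\theta(I(\ell+2))<0$. This contradiction proves the claim.

By (F), the class of the stack is therefore $\mathbb L$ to the power
$$
h^1(\mathcal H)-h^1(\mathcal H(\ell))+h^0(\mathcal H(\ell))-h^0(\mathcal H),
$$
which is $\ell n'n''$ by Riemann–Roch. ∎

**The factorization.** Let $U$ be the series of upper Higgs bundles, and $D$ the series of admissible lower ones. Consider the stack of exact sequences
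$$
0\to E'\to E\to E''\to0
$$
with $E'$ upper, $E''$ lower, and $E$ admissible of rank at most $r$. By Lemma 3, $E'$ is admissible. So requiring $E$ to be admissible is the same as requiring $E''$ to be admissible.

We count this stack in two ways, using (F). Its fibre over $E$ is a subscheme of a Quot scheme with exactly one geometric point, by Lemma 2. All our fields are perfect, so this fibre has class $1$. Its fibre over $(E',E'')$ has class $\mathbb L^{\ell n'n''}$, by Lemma 4. Since $v^{-\ell(n'+n'')^2}\,\mathbb L^{\ell n'n''}=v^{-\ell n'^2}v^{-\ell n''^2}$, we obtain
$$
Z=U\cdot D. \tag{4}
$$

**The constant term.** Apply $\operatorname{Log}$ to (4). The series $D-1$ contains only negative powers of $w$, and hence so does $\operatorname{Log}D$. The series $U$ contains only nonnegative powers of $w$. Therefore
$$
\text{the coefficient of }w^0\text{ in }\operatorname{Log}Z\ \text{ is }\ \operatorname{Log}\big(U|_{w=0}\big).
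$$
Modulo $z^{r+1}$, the series $U|_{w=0}$ is the series of semistable Higgs bundles in (1), for $\tau=d/r$. So $\Omega_L(r,d)/(v-v^{-1})$ is the coefficient of $z^rw^0$ in $\operatorname{Log}Z$.

By Lemma 1, $Z$ is obtained from $A$ by substituting $x_i=zw^{ri-d}$ for $i>c$ and $x_i=0$ for $i\le c$. Making this substitution in (2) gives
$$
\Omega_L(r,d)=\sum_{\substack{m\text{ admissible}\\ \operatorname{rk}m=r,\ \deg m=d}}\Omega_Q(m). \tag{5}
$$
When $c=0$, substituting $x_i=zw^i$ for $i>0$ instead shows that the same sum is the coefficient in (b). This proves (b).

**The other dimension vectors.** Let $m$ have rank $r$ and degree $d$, and suppose it is not admissible. Apply (3) to the list in which $i$ occurs $m_i$ times. It shows that the support of $m$ has a gap larger than $\ell$, which divides it into two nonempty sets. No arrow of $Q$ joins these sets.

Set the variables outside the support of $m$ to zero. By the formula for $J$, the series $A$ becomes a product of two series, one in each set of variables. Its $\operatorname{Log}$ has no monomial involving both sets, so $\Omega_Q(m)=0$. Together with (5), this proves all of (a). ∎

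## 4. Proof of (c)

Let $\gcd(r,d)=1$, and let $m$ have rank $r$ and degree $d$. As in [M], we use the standard properties of the moduli spaces ([N], [K]). Semistable objects are stable. The spaces $M_L(r,d)$ and $M_Q(m)$ are fine moduli spaces, of dimensions $\ell r^2+1$ and $1-\chi(m,m)$ when nonempty. Each stack is the product of its moduli space with $B\mathbb G_m$. Thus
$$
[M_L(r,d)]_{\rm vir}=(v-v^{-1})\,v^{-\ell r^2}[\mathcal M_L(r,d)],\qquad
[M_Q(m)]_{\rm vir}=(v-v^{-1})\,v^{\chi(m,m)}[\mathcal M_Q(m)].
$$
The first expression is $\Omega_L(r,d)$, by (1). In view of (a), it remains to show that the second is $\Omega_Q(m)$.

For any dimension vector $m'$, the stack of all representations is a space of matrices modulo $\prod_i\mathrm{GL}_{m'_i}$. Its class, weighted by $v^{\chi(m',m')}$, is $J(m')$. So $A$ is the weighted series of all representations.

Define upper and lower representations as in §3. Lemma 2 holds with the same proof, and no saturation is needed. Extensions with subobject of dimension $m'$ and quotient of dimension $m''$ are given by off-diagonal matrix blocks, modulo off-diagonal changes of basis. Their stack has class $\mathbb L^{-\chi(m'',m')}$. Since $\chi$ is symmetric, the double count that gave (4) now gives
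$$
A=U_Q\cdot D_Q,
$$
where $U_Q$ and $D_Q$ are the weighted series of upper and of lower representations.

As before, the part of $\operatorname{Log}A$ with $\theta=0$ is
$$
\operatorname{Log}\Big(1+\sum_{m'\ne0,\ \theta(m')=0}v^{\chi(m',m')}[\mathcal M_Q(m')]\,x^{m'}\Big).
$$
By coprimality, every $m'$ in this sum has rank at least $r$. So the coefficient of $x^m$ is just $v^{\chi(m,m)}[\mathcal M_Q(m)]$, and $\Omega_Q(m)=[M_Q(m)]_{\rm vir}$.

Finally, if $m$ is not admissible, its support has a gap larger than $\ell$. In any representation of dimension $m$, the part above the gap is a subrepresentation of larger slope. Hence $M_Q(m)$ is empty. With $c=0$, this is the last assertion of (c). ∎

## References

- **[FSS]** R. Fedorov, A. Soibelman, Y. Soibelman, *Motivic classes of moduli of Higgs bundles and moduli of bundles with connections*, Commun. Number Theory Phys. 12 (2018); arXiv:1705.04890.
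- **[GHS]** O. García-Prada, J. Heinloth, A. Schmitt, *On the motives of moduli of chains and Higgs bundles*, J. Eur. Math. Soc. 16 (2014); arXiv:1104.5558.
- **[GK]** P. Gothen, A. King, *Homological algebra of twisted quiver bundles*, J. London Math. Soc. 71 (2005).
- **[K]** A. King, *Moduli of representations of finite-dimensional algebras*, Quart. J. Math. 45 (1994).
- **[Me]** A. Mellit, *Poincaré polynomials of moduli spaces of Higgs bundles and character varieties (no punctures)*, Invent. Math. 221 (2020); arXiv:1707.04214.
- **[M]** S. Mozgovoy, *Higgs bundles over $\mathbb P^1$ and quiver representations*, arXiv:1611.08515.
- **[MO]** S. Mozgovoy, R. O'Gorman, *Counting twisted Higgs bundles*, arXiv:1901.02439.
- **[MS1]** S. Mozgovoy, O. Schiffmann, *Counting Higgs bundles*, arXiv:1411.2101.
- **[MS2]** S. Mozgovoy, O. Schiffmann, *Counting Higgs bundles and type A quiver bundles*, Compos. Math. 156 (2020); arXiv:1705.04849.
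- **[N]** N. Nitsure, *Moduli space of semistable pairs on a curve*, Proc. London Math. Soc. 62 (1991).
- **[Ra]** S. Rayan, *The Hitchin fibration for twisted Higgs bundles over the projective line*, arXiv:2612.14024.
- **[Re]** M. Reineke, *The Harder–Narasimhan system in quantum groups and cohomology of quiver moduli*, Invent. Math. 152 (2003); arXiv:math/0204059.
- **[S]** O. Schiffmann, *Indecomposable vector bundles and stable Higgs bundles over smooth projective curves*, Ann. of Math. 183 (2016).
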